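\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Model groups of pseudodifferential calculi]{The model groups of pseudodifferential calculi on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra of vector fields on a manifold with corners determines a calculus of pseudodifferential operators, modeled at each boundary point on a Lie group. We show that the Lie algebras of these groups are precisely the solvable ones. For boundary fibration structures on a manifold with boundary only two kinds occur, generalizing the $\phi$ and edge calculi, and we find a normal form for all structures of the second kind. We deduce that, for every boundary fibration structure without holonomy, on corners of any codimension, an operator is Fredholm if and only if it is fully elliptic. This fails for general Lie structures, even if the boundary is a single orbit.
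\end{abstract}

\maketitle

\section*{Introduction}

If $M$ is a compact manifold with corners, a calculus of degenerate operators on $M$ is specified by a \emph{Lie structure}. This is a Lie algebra $\V$ of vector fields, tangent to the boundary and unrestricted in the interior, which is a locally free $C^\infty(M)$-module. The point of view is due to Melrose \cite{Mel}, and the pseudodifferential operators were constructed in general by Ammann, Lauter and Nistor \cite{ALN}. Each point $p\in\pa M$ carries a finite dimensional Lie algebra
\[
\g_p=\{V\in\V: V(p)=0\}/I_p\V ,
\]
where $I_p$ is the ideal of functions vanishing at $p$. An operator is modeled at $p$ by its normal operator, which is invariant under a Lie group $G_p$ with Lie algebra $\g_p$. The existence of Fredholm realizations, and their index, depend on harmonic analysis on these \emph{model groups}.

For the $\phi$ calculus \cite{MM} the model group is $\R^{h+1}$, and for the edge calculus \cite{Maz} it is $\R^+\ltimes\R^h$. Albin and Melrose \cite{AM} trace the greater difficulty of the edge calculus to this difference, and identify the K-theory of the two calculi by deforming one group into the other. In the general theory the nature of the model groups has been a hypothesis. They are assumed to be exponential solvable in \cite{Nis}, and amenable in the Fredholm criterion of Carvalho, Nistor and Qiao \cite[Theorem 4.17]{CNQ}. The index theory of Bohlen and Lescure \cite{BL} assumes that the whole groupoid is amenable. In this paper we determine which model geometries can occur.

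The groups $G_p$ are the isotropy groups of a Lie groupoid $G$ integrating $\V$ (see \S\ref{sec:back}). This plays the role of the stretched double space, but it need not be Hausdorff.

\begin{theorem}\label{thm:main}
Let $M$ be a compact manifold with corners of dimension $n$.
\begin{enumerate}
\item[(a)] For every Lie structure on $M$ and every $p\in\pa M$, the Lie algebra $\g_p$ is solvable.
\item[(b)] The identity component of $G_p$ is simply connected. If $G$ is Hausdorff, then $G_p$ is torsion-free.
\item[(c)] Conversely, let $\g$ be any solvable Lie algebra of dimension $n$, and let $p$ lie on exactly one boundary hypersurface. Then $M$ has a Lie structure with $\g_p\cong\g$.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the orbits of $\V$, and its elements may vanish to infinite order at the boundary. Together with Connes' Thom isomorphism \cite{Con}, the theorem shows that the Bott periodicity observed in \cite{AM} is present in every calculus.

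\begin{corollary}
The identity component $G_p^0$ is amenable, and $K_*(C^*(G_p^0))\cong K^*_c(\g_p^*)$. In particular $G_p$ is amenable if and only if $\pi_0(G_p)$ is.
\end{corollary}

The calculi met in practice satisfy two further conditions. Let $\rho$ be the anchor map of $\V$. We say that $\V$ has \emph{finite order} if, for some $N$,
\begin{equation}\tag{O}\label{eq:O}
\|\rho_q^{-1}\|\le C\operatorname{dist}(q,\pa M)^{-N},\qquad q\in M^\circ .
\end{equation}
By the \L ojasiewicz inequality this holds for all real analytic structures. Borrowing a term from \cite{Mel}, we call $\V$ a \emph{boundary fibration structure} if it has finite order and its orbits in each open boundary face are the fibers of a submersion. Examples are the b, zero, edge and $\phi$ structures, the $\Theta$ structure of \cite{EMM}, and the structures of \cite{DLR} on manifolds with fibered corners.

On a manifold with boundary, the two cases compared in \cite{AM} turn out to be the prototypes of all the others. They are distinguished by the character $\lambda(V)=(Vx/x)(p)$ of $\g_p$, where $x$ is a boundary defining function. A \emph{Lie filtration} of $\pa M$ is a flag of subbundles $F_0\subset\dots\subset F_m=T\pa M$ whose sections satisfy $[F_i,F_j]\subset F_{i+j}$.

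\begin{theorem}\label{thm:dich}
Let $\V$ be a Lie structure on a manifold with boundary, with $\rho$ of constant rank on $\pa M$ near $p$.
\begin{enumerate}
\item[(a)] If $\lambda\neq0$, there are a collar and a Lie filtration near $p$ such that $\V$ is spanned by
\[
x\pa_x\quad\text{and}\quad x^jX,\quad X\in C^\infty(\pa M;F_j),\ 0\le j\le m .
\]
Hence $\g_p=\R\ltimes\n$, where $\n=\bigoplus_{j\ge1}\n_j$ is a graded Lie algebra and the generator of $\R$ acts on $\n_j$ by multiplication by $j$.
\item[(b)] If $\lambda=0$ and $\V$ has finite order, then $\g_p$ is nilpotent.
\end{enumerate}
Every Lie algebra of either kind occurs for a boundary fibration structure with polynomial coefficients on a half-space.
\end{theorem}

We say that $G$ has \emph{no holonomy} if the groups $G_p$ are connected. This holds in the examples above, and whenever the boundary orbits are simply connected.

\begin{theorem}\label{thm:fred}
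Let $\V$ be a boundary fibration structure on a compact manifold with corners.
\begin{enumerate}
\item[(a)] Each $\g_p$ is completely solvable. At a corner of codimension $k$ it has a nilpotent ideal of codimension at most $k$.
\item[(b)] If $G$ has no holonomy, then $G$ is Hausdorff.
\item[(c)] If $G$ is Hausdorff, then every $G_p$ is solvable, and an operator in the calculus is Fredholm if and only if it is fully elliptic.
\end{enumerate}
\end{theorem}

Thus for boundary fibration structures without holonomy, the hypotheses on $G$ made in the general Fredholm theory hold automatically. The condition of finite order cannot be dropped.

\begin{theorem}\label{thm:counter}
There is a Lie structure on a compact three-manifold, with Hausdorff groupoid, whose boundary is a single orbit and whose model group is the product of $\R$ with a free group of rank two. The Laplacian of any compatible metric is fully elliptic but not Fredholm.
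\end{theorem}

To our knowledge Theorem \ref{thm:main} is new. Part (a) cannot be obtained by linearizing a Levi factor: smooth actions of $\mathfrak{sl}_2(\R)$ need not be linearizable \cite{CG}, and the smooth Levi decomposition of \cite{MZ} requires compactness. We show instead that a semisimple subalgebra of $\g_p$ would persist along a curve into the interior. The idea comes from Stowe's theorem on stationary sets of group actions \cite{Sto}. The deformation argument is of the kind introduced in \cite{NR} and used for Lie algebroids in \cite{CF}.

The normal form in Theorem \ref{thm:dich} is obtained from an Euler-like vector field, as in \cite{BLM}. The structures it produces are known from \cite{EMM,DS,vEY}; the point is that there are no others. In Theorem \ref{thm:fred}(c), the passage from amenability to the Fredholm criterion follows \cite{LN,CNQ}. The mechanism behind Theorem \ref{thm:counter} is related to those in \cite{HLS,Roe}.

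In Section \ref{sec:back} we recall the groupoid and normal operators of a Lie structure. In Section \ref{sec:rigid} we exclude semisimple subalgebras and torsion, and in Section \ref{sec:real} we realize all solvable Lie algebras. Theorem \ref{thm:dich} is proved in Section \ref{sec:bfs}, and the proof of Theorem \ref{thm:fred} is completed in Section \ref{sec:fred}. Finally, Section \ref{sec:counter} contains the example of Theorem \ref{thm:counter}, which uses a free group of diffeomorphisms constructed in an appendix.

\section{Lie structures and normal operators}\label{sec:back}

We take $M$ to be connected, with embedded boundary hypersurfaces. A Lie structure is the space of sections of a Lie algebroid $A$ whose anchor $\rho:A\to TM$ is invertible over $M^\circ$. Then $\g_p=\ker\rho_p$. If $x_1,\dots,x_k$ define the hypersurfaces through $p$, then
\[
\lambda_i(V)=(Vx_i/x_i)(p),\qquad 1\le i\le k,
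\]
are characters of $\g_p$. The interior is one orbit of $\V$, and every other orbit lies in an open boundary face.

Throughout, $G\rightrightarrows M$ denotes any Lie groupoid with connected source fibers and Lie algebroid $A$ that restricts to $M^\circ\times M^\circ$ over the interior. Such a groupoid exists by a theorem of Debord \cite{Deb}. It is a possibly non-Hausdorff manifold with corners, and its source and range maps $s$, $r$ are locally projections with Hausdorff fibers without boundary. The source fiber $s^{-1}(p)$ is a principal bundle over the orbit of $p$, with group $G_p=s^{-1}(p)\cap r^{-1}(p)$. We write $1_q$ for the unit at $q$.

We will often pass to a \emph{slice} at $p$. Choose coordinates $(x,y,z)$ centered at $p$, with $x=(x_1,\dots,x_k)$, such that $dz$ restricts to an isomorphism on $\rho(A_p)$. Let $T$ be a small neighborhood of $p$ in $\{z=0\}$. Since $dz\circ\rho$ is surjective, $A_T=\rho^{-1}(TT)$ is a Lie algebroid over $T$, and its sections form a Lie structure $\V_T$. All elements of $\V_T$ vanish at $p$, and
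\[
\V_T/I_p\V_T=\g_p .
\]
The algebroid $A_T$ is integrated by $G_T=s^{-1}(T)\cap r^{-1}(T)$, which has the same isotropy groups as $G$. Condition \eqref{eq:O} passes to the slice.

An element $P$ of the calculus $\Psi^m(G;E,F)$ is an invariant, compactly supported family of pseudodifferential operators on the source fibers. The member over an interior point is an operator on $M^\circ$. It maps $H^t$ to $H^{t-m}$, where the Sobolev spaces are those of any metric on $A$. The member over $p\in\pa M$ is the normal operator $N_p(P)$. One calls $P$ \emph{fully elliptic} if its principal symbol and all of its normal operators are invertible. The following reduction is \cite[Theorem 4.12]{CNQ}.

\begin{proposition}\label{prop:CNQ}
Let $G$ be Hausdorff. Suppose that, for all $a\in C^*_r(G)$, the operator $1+a$ is Fredholm on $L^2(M^\circ)$ exactly when $1+N_p(a)$ is invertible for every $p\in\pa M$. Then $P\in\Psi^m(G;E,F)$ is Fredholm from $H^t$ to $H^{t-m}$ if and only if it is fully elliptic.
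\end{proposition}

\section{Semisimple subalgebras and torsion}\label{sec:rigid}

In this section we prove parts (a) and (b) of Theorem \ref{thm:main}. Only the injectivity of $\rho$ over the interior, and the triviality of the isotropy there, are used. The arguments therefore apply also to families of Lie structures.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Pass to a slice $T\subset\R^k_+\times\R^l$, write $\g=\g_p$ and $\mathsf N=T_pT$, and trivialize $A_T=T\times\g$. The anchor and the bracket of constant sections are given by maps
\[
\rho_q:\g\to\mathsf N,\qquad c_q:\Lambda^2\g\to\g,
\]
depending smoothly on $q\in T$. Here $\rho_p=0$ and $c_p$ is the bracket of $\g$. We extend them smoothly to a full neighborhood of $p$ in $\R^{k+l}$. For $q\in T$, the axioms of a Lie algebroid read
\begin{gather}
(\pa_{\rho_qa}\rho)b-(\pa_{\rho_qb}\rho)a=\rho_qc_q(a,b),\label{eq:anchor}\\
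\sum_{\rm cyc}\bigl(c_q(a,c_q(b,e))+(\pa_{\rho_qa}c)(b,e)\bigr)=0.\label{eq:jacobi}
\end{gather}
Differentiating \eqref{eq:anchor} at $p$ shows that $a\cdot v=-(\pa_v\rho)_p\,a$ is a representation of $\g$ on $\mathsf N$.

Suppose that $\g$ is not solvable, and let $\iota:\s\to\g$ be the inclusion of a non-zero semisimple subalgebra. For $q$ near $p$ and $\varphi\in\Hom(\s,\g)$ define $F(q,\varphi)=(F_1,F_2)$ by
\[
F_1(a)=\rho_q\varphi a,\qquad F_2(a,b)=c_q(\varphi a,\varphi b)-\varphi[a,b].
\]
This takes values in the space of cochains $C=C^1(\s;\mathsf N)\oplus C^2(\s;\g)$, and $F(p,\iota)=0$. We will find zeros of $F$ near $(p,\iota)$ with $q$ in the interior of $T$. As $\rho_q$ is injective there, this forces $\varphi=0$, which is a contradiction.

Define a linear map $B_{q,\varphi}=(B^1,B^2):C\to C^2(\s;\mathsf N)\oplus C^3(\s;\g)$ by
\begin{align*}
B^1(f)(a,b)&=(\pa_{f_1(a)}\rho)\varphi b-(\pa_{f_1(b)}\rho)\varphi a-f_1([a,b])-\rho_qf_2(a,b),\\
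B^2(f)(a,b,e)&=\sum_{\rm cyc}\bigl(c_q(\varphi a,f_2(b,e))+f_2(a,[b,e])+(\pa_{f_1(a)}c)(\varphi b,\varphi e)\bigr).
\end{align*}
Applying \eqref{eq:anchor} and \eqref{eq:jacobi} to $\varphi a$, $\varphi b$, $\varphi e$, and using the Jacobi identity of $\s$, we get
\begin{equation}\label{eq:bianchi}
B_{q,\varphi}F(q,\varphi)=0\qquad\text{for }q\in T.
\end{equation}
Let $B_0=B_{p,\iota}$ and let $L$ be the differential of $F$ at $(p,\iota)$. Differentiating \eqref{eq:bianchi} in inward pointing directions, which span, gives $B_0L=0$. In terms of the Chevalley--Eilenberg differential $\delta$,
\[
L(v,\psi)=(-\delta v,\ \delta\psi+Rv),\qquad B_0(f_1,f_2)=(\delta f_1,\ \delta f_2+R'f_1),
\]
for some linear maps $R$ and $R'$.

By Whitehead's lemmas, $H^1(\s;\mathsf N)=0$ and $H^2(\s;\g)=0$. If $B_0f=0$, the first allows us to subtract some $L(v,0)$ and arrange that $f_1=0$. Then $\delta f_2=0$, and the second gives $f=L(0,\psi)$. Thus
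\[
\ker B_0=\operatorname{im}L .
\]
Let $\Pi$ be a linear projection of $C$ onto $\operatorname{im}L$. By the implicit function theorem, $\mathcal Z=\{\Pi F=0\}$ is a manifold near $(p,\iota)$, with tangent space $\ker L$. On $\mathcal Z$ the values of $F$ lie in $\ker\Pi$. The map $B_0$ is injective on $\ker\Pi$, hence so is $B_{q,\varphi}$ for $(q,\varphi)$ near $(p,\iota)$. By \eqref{eq:bianchi}, $F$ vanishes at all such points of $\mathcal Z$ with $q\in T$.

It remains to see that $\mathcal Z$ enters the interior. The subspace $\{dx=0\}$ of $\mathsf N$ is invariant, and $\g$ acts on the quotient diagonally, by the characters $-\lambda_i$. These vanish on $\s$. By complete reducibility there is an $\s$-invariant vector $v\in\mathsf N$ with $dx_i(v)=1$ for all $i$. Then $L(v,0)=(0,Rv)$ lies in $\ker B_0$, so $Rv$ is a cocycle and $Rv=-\delta\psi$ for some $\psi$. Hence $(v,\psi)\in\ker L$. A curve in $\mathcal Z$ with this initial velocity has $q$ in the interior of $T$ for small positive times.
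\end{proof}

For finite subgroups the same persistence comes from a symmetry of the nerve of $G$.

\begin{lemma}\label{lem:torsion}
Every element of finite order in $G_p$ is a limit of units over interior points.
\end{lemma}

\begin{proof}
Let $g^m=1_p$ with $m\ge2$. Consider the space $\mathcal P$ of composable $m$-tuples $(g_1,\dots,g_m)$ whose product is a unit. Forgetting $g_m$ identifies it with the space of composable $(m-1)$-tuples. So $\mathcal P$ is a manifold with corners, whose interior is the part lying over $M^\circ$. The cyclic shift $\sigma$ is a diffeomorphism of $\mathcal P$ with $\sigma^m=1$. Its fixed points are the tuples $(h,\dots,h)$ with $h$ in an isotropy group and $h^m$ a unit.

The fixed point $(g,\dots,g)$ has an invariant Hausdorff neighborhood, namely the intersection of the translates of a chart. Average over $\sigma$ a vector field that points strictly inward at this point. The result is invariant and still points strictly inward. Its integral curve from $(g,\dots,g)$ consists of fixed points and enters the interior, where all isotropy is trivial.
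\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Units that converge to $g\in G_p$ also converge to $1_p$. If $G$ is Hausdorff, Lemma \ref{lem:torsion} therefore shows that $G_p$ is torsion-free. In general it shows that a Hausdorff neighborhood of $1_p$ contains no non-trivial torsion element of $G_p$, so $G_p$ contains no circle. A connected solvable Lie group retracts onto a maximal compact subgroup, which is a torus. By part (a), $G_p^0$ is contractible.
\end{proof}

\section{Realization of solvable Lie algebras}\label{sec:real}

Let $\g$ be solvable, with simply connected group $S$. Choose a basis $X_1,\dots,X_n$ such that each $\g_{j+1}=\operatorname{span}(X_{j+1},\dots,X_n)$ is an ideal in $\g_j$. Then
\[
(t_1,\dots,t_n)\longmapsto\exp(t_nX_n)\cdots\exp(t_1X_1)
\]
is a global coordinate system on $S$. Regard $X=cX_1+X'$, with $X'\in\g_2$, as a left-invariant vector field. It satisfies $Xt_1=c$, and it acts on $t_2,\dots,t_n$ as does the left-invariant field $\Ad(\exp t_1X_1)X'$ on the subgroup $\{t_1=0\}$. By induction,
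\begin{equation}\label{eq:coef}
Xt_j=a_j(t_1,\dots,t_{j-1}),
\end{equation}
where $a_j$ is a sum of products of matrix entries of the maps $e^{t_i\ad X_i}$, $i<j$. Each derivative of $a_j$ is $O(\exp(C\sum_{i<j}|t_i|))$, and $a_j$ is a polynomial if $\g$ is nilpotent.

\begin{lemma}\label{lem:local}
Let $W=[0,1)\times(-\frac12,\frac12)^{n-1}$. There is an open embedding of $W^\circ$ in $S$ under which the left-invariant vector fields extend smoothly to $W$ and vanish on its boundary.
\end{lemma}

\begin{proof}
Put $E_1(u)=u$ and $E_j=\exp\circ\exp\circ E_{j-1}$. With coordinates $(x,y_2,\dots,y_n)$ on $W$, define the embedding by
\[
t_1=1/x,\qquad t_j=E_j(u_j),\quad u_j=(1+y_j)/x\quad(j\ge2).
\]
By \eqref{eq:coef},
\[
Xx=-cx^2,\qquad Xy_j=-cx(1+y_j)+\frac{x\,a_j(t_1,\dots,t_{j-1})}{E_j'(u_j)} .
\]
We check that the last term vanishes to infinite order at $x=0$. Note that $1/(2x)\le u_i\le 2/x$, and put $\tau=E_{j-1}(2/x)$. Each $(x,y)$-derivative of $t_i$, $i<j$, is bounded by a power of $\tau$. So each derivative of the numerator is $O(e^{C\tau})$. Each derivative of the function $1/E_j'$ is $O((\log E_j)^C/E_j)$. So each $(x,y)$-derivative of $1/E_j'(u_j)$ is $O(x^{-C}E_j(1/2x)^{-1/2})$. Finally,
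\[
\frac{\log E_j(1/2x)}{\tau}=\frac{E_{j-1}(e^{1/2x})}{E_{j-1}(2/x)}\longrightarrow\infty\qquad\text{as }x\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Identify $W$ with a coordinate neighborhood of $p$, and take $A=TM$ as a vector bundle. Sending the coordinate frame to the vector fields of Lemma \ref{lem:local} defines a map $W^\circ\to\mathrm{GL}_n(\R)$. After changing the sign of a basis vector its determinant is positive, and it is then homotopic to the identity. Hence there is an isomorphism $\rho_0:A\to TM$ over $M^\circ$ that agrees with this map in a neighborhood $W'$ of $p$. No regularity at the rest of the boundary is required.

We set $\rho=\chi\rho_0$, for a function $\chi$ that is positive on $M^\circ$. Let $e_i$ be a local frame of $A$, let $U_i=\rho_0e_i$, and write $[U_i,U_j]=\sum_\ell c_{ij}^\ell U_\ell$ in the interior. The frame $\chi U_i$ has structure functions
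\begin{equation}\label{eq:struct}
\chi c_{ij}^\ell+(U_i\chi)\delta_{j\ell}-(U_j\chi)\delta_{i\ell}.
\end{equation}
Both \eqref{eq:struct} and the fields $\chi U_i$ are linear in $\chi$. They are smooth on $M$ if $\chi$ is a smooth function $\chi_0\ge0$ supported in $W'$, and we fix such a function with $\chi_0(p)=1$.

Now let $\kappa_\nu$ be a locally finite partition of unity on $M^\circ$ with compact supports, and let $\chi_1=\sum\epsilon_\nu\kappa_\nu$. If $\epsilon_\nu>0$ tends to zero fast enough, then for $\chi=\chi_1$ all these expressions, in a finite atlas of $M$, vanish to infinite order at $\pa M$. So $\chi=\chi_0+\chi_1$ defines a Lie structure, all of whose elements vanish on $\pa M$. At $p$, the functions \eqref{eq:struct} are the structure constants of $\g$.
\end{proof}

\section{Boundary fibration structures}\label{sec:bfs}

For structures of finite order, the model algebra can be read off from finitely many Taylor coefficients. In a slice at $p$, let $q(\tau)$ be the point with $x_1=\dots=x_k=\tau$ and $y=0$.

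\begin{proposition}\label{prop:roots}
Suppose that $\V$ has finite order and that, near $p$, the rank of $\rho$ is constant on the open face containing $p$. Then the adjoint representation of $\g_p$ is triangular in some real basis. Its diagonal entries are of the form $\sum_i\alpha_i\lambda_i$, with non-negative integers $\alpha_i$.
\end{proposition}

\begin{proof}
The rank hypothesis says that every $V\in\V_T$ vanishes on $\{x=0\}$. Hence
\begin{equation}\label{eq:linear}
V=\sum_i\lambda_i(V)\,x_i\pa_{x_i}+\sum_{i,j}\mu_{ij}\,x_i\pa_{y_j}+O(|x|^2+|y|^2).
\end{equation}
Let $J$ be the space of $N$-jets at $p$ of vector fields tangent to the boundary, with $N$ as in \eqref{eq:O}. Since the elements of $\V_T$ vanish at $p$, they act on $J$ by the bracket.

The space $J$ has a basis of monomial fields $x^\alpha y^\beta\pa_{y_j}$ and $x^\alpha y^\beta x_i\pa_{x_i}$. Order these first by the total degree of their coefficients, and then by $|\alpha|$. The remainder in \eqref{eq:linear} raises the total degree. The second sum preserves the total degree and raises $|\alpha|$. The first sum acts by the scalar $\sum\alpha_i\lambda_i(V)$. So the action on $J$ is triangular, with diagonal entries as claimed.

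Write $V=\sum f_jV_j$ in a frame of $\V_T$. If the $N$-jet of $V$ vanishes, then \eqref{eq:O} gives $f_j(q(\tau))=O(\tau)$, so $V\in I_p\V_T$. Thus $\g_p$ is a quotient of the image of $\V_T$ in $J$, which is an invariant subspace. The conclusion passes to subquotients.
\end{proof}

By Engel's theorem, the ideal $\bigcap_i\ker\lambda_i$ is nilpotent. This proves Theorem \ref{thm:fred}(a) and Theorem \ref{thm:dich}(b).

\begin{proof}[Proof of Theorem \ref{thm:dich}(a)]
Near $p$, the kernel of $\rho$ over $\pa M$ is a subbundle. So there is $E\in\V$ that vanishes on $\pa M$ near $p$, with $\lambda(E)\ne0$. Dividing by $Ex/x$, we arrange that $Ex=x$. The flow of the smooth vector field $E/x$ gives a collar $[0,\epsilon)\times U$ in which $E=x\pa_x$. Here $U\subset\pa M$ is a coordinate ball, with coordinates $y$. Then
\[
\V=C^\infty E\oplus\W,\qquad \W=\{V\in\V:Vx=0\}.
\]
The module $\W$ is free of rank $n-1$, and it is invariant under $\ad E$, which acts on coefficients as $x\pa_x$.

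Let $a(x,y)$ be the matrix of a frame of $\W$ with respect to the $\pa_{y_j}$. It is smooth, invertible for $x>0$, and satisfies $x\pa_xa=ba$ for a smooth matrix $b$. Integrating the equation for the determinant gives
\[
\det a=x^{m(y)}u(x,y),\qquad m(y)=\operatorname{tr}b(0,y),
\]
with $u$ smooth and nowhere zero. Since $\det a$ is smooth, $m(y)$ is a non-negative integer for each $y$, hence a constant $m$. By Cramer's rule, $x^m\pa_{y_j}\in\W$ for all $j$.

Expand $V\in\W$ as $\sum_{j<m}x^jY_j+x^mV'$, where the $Y_j$ are vector fields on $U$. The last term lies in $\W$. Applying polynomials in $\ad E$ to the remaining sum shows that each $x^jY_j$ lies in $\W$ too. Hence $\W$ is generated by the spaces $x^j\mathcal F_j$, $0\le j\le m$, where
\[
\mathcal F_j=\{Y\in C^\infty(U;TU):x^jY\in\W\}.
\]
These modules increase with $j$, and $\mathcal F_m=C^\infty(U;TU)$. Taking Taylor coefficients gives an isomorphism of $C^\infty(U)$-modules
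\[
\W/x\W\cong\bigoplus_{j=0}^m\mathcal F_j/\mathcal F_{j-1},\qquad \mathcal F_{-1}=0 .
\]
The left side is free, so each quotient is projective. By downward induction each $\mathcal F_j$ is a direct summand of $C^\infty(U;TU)$, that is, the space of sections of a subbundle $F_j$. Finally,
\begin{equation}\label{eq:brackets}
[x^iY,x^jY']=x^{i+j}[Y,Y'],\qquad [x\pa_x,x^jY]=jx^jY .
\end{equation}
So the $F_j$ form a Lie filtration, and $\g_p$ has the stated form, with $\n_j=(F_j/F_{j-1})_p$.
\end{proof}

To finish the proof of Theorem \ref{thm:dich} we give the examples. If $\n$ is graded, identify its simply connected group with $\R^{n-1}$ by the exponential map. Take the fields $x\pa_x$ and $x^jY$, where $Y\in\n_j$ is left-invariant. By \eqref{eq:brackets} they span a copy of $\R\ltimes\n$.

If $\g$ is nilpotent, use the coordinates of \S\ref{sec:real} and put $x=1/t_1$ and $y_j=x^{w_j}t_j$. Then
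\[
Xx=-cx^2,\qquad Xy_j=-cw_jxy_j+x^{w_j}a_j(x^{-1},x^{-w_2}y_2,\dots,x^{-w_{j-1}}y_{j-1}).
\]
These are polynomials divisible by $x$ if the integers $w_j$ increase fast enough. In both cases the vector fields vanish on $\{x=0\}$, and their determinant is a constant multiple of a power of $x$. So they define a boundary fibration structure on the half-space, with \eqref{eq:O} holding on compact sets, whose boundary orbits are points.

\smallskip
{\em Remark.} If the hypotheses of Theorem \ref{thm:dich}(a) hold along the whole boundary, then $E$, and with it the normal form, can be chosen globally using a partition of unity. Replacing $x\pa_x$ by $x(x+\epsilon)\pa_x$ gives a smooth family of Lie structures for $\epsilon\in[0,1]$. At $\epsilon=0$ the model algebra is the nilpotent algebra $\R\times\n$. So the adiabatic limit of \cite{AM} has an analogue, at the level of vector fields, for every structure of this kind.

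\section{The Fredholm property}\label{sec:fred}

In this section $\V$ is a boundary fibration structure. We take slices so small that each orbit in the open face containing $p$ meets $T$ at most once.

\begin{proof}[Proof of Theorem \ref{thm:fred}(b)]
A groupoid over a Hausdorff space is Hausdorff if its set of units is closed. Suppose that units $1_{q_\nu}$ converge to an element $g$ that is not a unit. Then $g\in G_p$ for some $p\in\pa M$. We may perturb the $q_\nu$ into the interior. Conjugating by arrows that tend to $1_p$, we may also assume that they lie in a slice $T$.

Trivialize $A_T=T\times\g_p$. Let $\Xi(q,\eta)\in G_T$ be the result of following, for time one from $1_q$, the right-invariant vector field of the constant section $\eta$. This map is defined near $\{p\}\times\g_p$ and satisfies $s(\Xi(q,\eta))=q$. For $q=p$ it is the exponential map of $G_p$. That group is connected by hypothesis, simply connected by Theorem \ref{thm:main}(b), and completely solvable by part (a). So its exponential map is a diffeomorphism. Hence $g=\Xi(p,\xi)$ for some $\xi\neq0$, and $\Xi$ is a local diffeomorphism at $(p,\xi)$.

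It follows that $1_{q_\nu}=\Xi(q_\nu,\eta_\nu)$ with $\eta_\nu\to\xi$. The integral curve $\gamma_\nu$ of $V_\nu=\rho(\eta_\nu)$ through $q_\nu$ therefore closes up at time one. It is not constant, because $\eta_\nu\ne0$ and $q_\nu$ is an interior point. It converges uniformly to $p$, because $\rho(\xi)$ vanishes at $p$.

We now argue as for the period bound of \cite{Yor}. The normalized velocity $w_\nu=\dot\gamma_\nu/|\dot\gamma_\nu(0)|$ satisfies
\[
\dot w_\nu=DV_\nu(\gamma_\nu)\,w_\nu,\qquad\int_0^1w_\nu\,dt=0 .
\]
Passing to a subsequence, we obtain a unit vector $w$ with $\int_0^1e^{t\Lambda}w\,dt=0$, where $\Lambda$ is the linearization of $\rho(\xi)$ at $p$. By \eqref{eq:linear} the eigenvalues of $\Lambda$ are real. So $\int_0^1e^{t\Lambda}dt$ is invertible, which is a contradiction.
\end{proof}

When there is holonomy, the components of $G_p$ are controlled by the same Taylor coefficients as its Lie algebra.

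\begin{lemma}\label{lem:solv}
If $G$ is Hausdorff, then $G_p$ is solvable.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of germs at $p$ of sections $b$ of $s:G_T\to T$ with $b(p)\in G_p$. Since the anchor of $A_T$ vanishes at $p$, the map $h_b=r\circ b$ is a germ of a diffeomorphism of $T$. The formula $(bb')(q)=b(h_{b'}(q))\,b'(q)$ makes $\mathcal B$ a group, and $b\mapsto b(p)$ is a homomorphism onto $G_p$.

The points $q$ and $h_b(q)$ lie in the same orbit of $G$. So $h_b$ preserves each boundary hypersurface and fixes $\{x=0\}$ pointwise. Its differential at $p$ is thus the identity on $\{dx=0\}$ and diagonal on the quotient. Such matrices form a solvable group, and the $N$-jets tangent to the identity form a nilpotent group. Hence the $N$-jets of the $h_b$ form a solvable group, where $N\ge1$ is as in \eqref{eq:O}.

It suffices to show that $b(p)=1_p$ whenever $h_b$ has the $N$-jet of the identity. In that case the segment from $q(\tau)$ to $h_b(q(\tau))$ has Euclidean length $O(\tau^{N+1})$. By \eqref{eq:O}, its length for a metric on $A$ is $O(\tau)$. It lifts to a path of the same length in the source fiber, from $1_{q(\tau)}$ to the unique arrow with these endpoints, which is $b(q(\tau))$. So $b(q(\tau))\to1_p$. As $G$ is Hausdorff, $b(p)=1_p$.
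\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fred}(c)]
We verify the hypothesis of Proposition \ref{prop:CNQ}. Filtering $M$ by codimension gives a finite composition series of the full algebra $C^*(G)$. Its first term is the algebra $\mathcal K$ of compact operators on $L^2(M^\circ)$. The other subquotients are sums of algebras $C^*(G|_F)$, with $F$ an open boundary face.

The orbits in $F$ are the fibers of a submersion $F\to Y$. So $C^*(G|_F)$ is a $C_0(Y)$-algebra, whose fibers are the algebras $C^*(G|_O)$ of the orbits $O$. Each irreducible representation factors through one of these fibers. For $p\in O$, the algebra $C^*(G|_O)$ is Morita equivalent to $C^*(G_p)$. The group $G_p$ is amenable by Lemma \ref{lem:solv}, so the regular representation $N_p$ is faithful on $C^*(G|_O)$.

Thus every irreducible representation of $C^*(G)/\mathcal K$ factors through some $N_p$ with $p\in\pa M$. In particular $C^*(G)=C_r^*(G)$. Since $G$ is Hausdorff, the norm in the regular representation at $q$ is a lower semicontinuous function of $q$. The interior is dense, so the representation on $L^2(M^\circ)$ is faithful.

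Hence $1+a$ is Fredholm exactly when it is invertible in the unitalization of $C^*(G)/\mathcal K$. This holds exactly when it is invertible in every irreducible representation of that algebra, that is, when every $1+N_p(a)$ is invertible.
\end{proof}

\section{A fully elliptic operator that is not Fredholm}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. Let $\Gamma$ be the free group on two generators. By Lemma \ref{lem:free}, it acts on $[0,1)$ by diffeomorphisms that are the identity on $[\frac12,1)$ and satisfy $\gamma(x)=x+O(x^3)$. Moreover, only $\gamma=1$ has Taylor series $x$ at the origin. Thus
\begin{equation}\label{eq:gamma}
1/\gamma(x)=1/x+xf_\gamma(x),
\end{equation}
where $f_\gamma$ is smooth and, for $\gamma\ne1$, vanishes to finite order at $0$. Put $t=e^{1/x}$ and $V=\pa_t=-x^2e^{-1/x}\pa_x$. Then $t\circ\gamma=te^{xf_\gamma}$, and so
\begin{gather}
\frac{d(t\circ\gamma)}{dt}=e^{xf_\gamma}\bigl(1-x^2(xf_\gamma)'\bigr),\label{eq:quasi}\\
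|t\circ\gamma-t|\longrightarrow\infty\quad\text{as }x\to0,\qquad\gamma\ne1.\label{eq:far}
\end{gather}
The function \eqref{eq:quasi} is smooth in $x$ and equals $1$ at $x=0$. So $\Gamma$ preserves the module generated by $V$.

Let $Z$ be a closed orientable surface of genus two, and let $\widetilde Z\to Z$ be a connected covering with group $\Gamma$. Form the collar
\[
\mathcal C=(\widetilde Z\times[0,1))/\Gamma .
\]
It contains $Z\times(\frac12,1)$, and we attach a handlebody there to obtain a compact manifold $M$ with boundary $Z$. The vector fields along $\widetilde Z$, together with $V$, generate a Lie structure on $M$. Its orbits are $M^\circ$ and $Z$.

To construct the groupoid, let $\mathcal R$ be the groupoid of the flow of $V$ on $[0,1)$. Its elements are the pairs $(x,\tau)$ for which the flow from $x$ exists up to time $\tau$. The group $\Gamma$ acts on $\mathcal R$ by automorphisms. The new value of $\tau$ is the integral of \eqref{eq:quasi} along the flow line, so the action is smooth and is trivial over $x=0$. Then
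\[
\mathcal E=(\widetilde Z\times\widetilde Z\times\mathcal R)/\Gamma
\]
is a Lie groupoid over $\mathcal C$ with the required Lie algebroid. At a boundary point its source fiber is $\widetilde Z\times\R$, and its isotropy group is $\Gamma\times\R$.

Over the interior, the map $(r,s):\mathcal E\to M^\circ\times M^\circ$ is a local diffeomorphism. Two elements with the same image can be represented as $(z,z',x,\tau)$ and $(\gamma z,z',x,\tau')$. Then $\tau'-\tau$ is the value of $t\circ\gamma-t$ at the endpoint of the flow line $(x,\tau)$. If both elements lie near a given compact subset of $\mathcal E|_Z$, then $\tau$ and $\tau'$ are bounded and only finitely many $\gamma$ occur. By \eqref{eq:far}, $\gamma=1$ once $x$ is small, and the two elements coincide. So every compact subset of $\mathcal E|_Z$ has a neighborhood that maps injectively to
\[
G=(M^\circ\times M^\circ)\sqcup\mathcal E|_Z .
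\]
Using these neighborhoods as charts makes $G$ a Lie groupoid. It is Hausdorff, since any two points of $\mathcal E|_Z$ lie in a common such neighborhood, and $(r,s)$ separates them from interior points.

Let $\Delta$ be the scalar Laplacian of a metric on $A$. Its normal operators are Laplacians of $(\Gamma\times\R)$-invariant metrics on $\widetilde Z\times\R$. Such a metric is quasi-isometric to a product. Since $\Gamma$ is not amenable, Brooks' theorem \cite{Bro} shows that the spectrum of $\widetilde Z$, and hence that of each normal operator, is bounded away from zero. So $\Delta$ is fully elliptic.

On the other hand, use a partition of unity on $Z$ to glue the functions $1/x$, defined in local trivializations of $\mathcal C$, to a function $u$. By \eqref{eq:gamma}, in each trivialization $u-1/x$ is $x$ times a smooth function. Hence $|du|=O(1/u)$ as $u\to\infty$. The volume form is comparable to $dt\,dz$, and so to $e^u\,du\,dz$. For a fixed non-zero $\varphi\in C_c^\infty(\R)$, the functions $\varphi_R=\varphi(u-R)$ therefore satisfy
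\[
\|d\varphi_R\|\le CR^{-1}\|\varphi_R\| ,
\]
and their supports leave every compact subset of $M^\circ$ as $R\to\infty$. So zero lies in the essential spectrum of $\Delta$, and $\Delta:H^2\to L^2$ is not Fredholm. This proves Theorem \ref{thm:counter}.

\appendix
\section{A free group of jets}

Free groups of formal diffeomorphisms of the line are known to exist; see for instance \cite{Coh}. We include a short proof of the version used above.

\begin{lemma}\label{lem:free}
There are diffeomorphisms $a$, $b$ of $[0,1)$, equal to the identity on $[\frac12,1)$ and of the form $x+O(x^3)$, such that no non-trivial reduced word in $a$, $b$ has Taylor series $x$ at the origin.
\end{lemma}

\begin{proof}
Let $w$ be a non-trivial reduced word, and let $a$, $b$ be formal series of the form $x+O(x^3)$. The coefficients of $w(a,b)(x)-x$ are polynomials over $\mathbb Z$ in the coefficients of $a$ and $b$. We claim that they are not all the zero polynomial.

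The free group is left-orderable, so it acts faithfully on $[0,1]$ by increasing homeomorphisms. Approximate the two generators uniformly, first by diffeomorphisms equal to the identity near $0$, and then by polynomial diffeomorphisms of the form $x+x^3(1-x)P(x)$. For close enough approximations $a$, $b$, the map $w(a,b)$ still moves some point. It is real analytic on $[0,1]$, so its Taylor series at $0$ is not $x$. This proves the claim.

Now choose the coefficients of the two series to be algebraically independent over $\mathbb Q$. Then no non-trivial word has Taylor series $x$. By Borel's lemma the series are realized by smooth germs. These are tangent to the identity, so they can be cut off to diffeomorphisms supported in $[0,\frac12]$.
\end{proof}

\end{document}
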